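\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\newcommand{\mk}{\mathsf k}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\goa}{\mathfrak a}
\newcommand{\gog}{\mathfrak g}
\newcommand{\gou}{\mathfrak u}
\newcommand{\gom}{\mathfrak m}
\newcommand{\gre}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
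\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[The Bruhat order on commutative cells and abelian ideals]{The Bruhat order on commutative Schubert cells\\ and on abelian ideals in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be an element in the Weyl group of a Kac--Moody group, no two of whose inversions add up to a root. We parametrize the Borel orbits on pairs of points in the Schubert cell of $w$, and we show that their dimensions and closure relations are governed by the Bruhat order on involutions. This gives the closure order on the Borel stable abelian subalgebras of every periodically graded simple Lie algebra. We also determine the Borel orbits and their closures in the abelian ideals of a quasi simple group in very bad characteristic.
\end{abstract}

\maketitle

\section{Introduction}

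Let $\mk$ be an algebraically closed field of characteristic $p\geq0$, let $B$ be a Borel subgroup of a quasi simple group $G$ over $\mk$, and let $\gou$ be the Lie algebra of its unipotent radical. By an \emph{abelian ideal} we mean a $B$-stable abelian subalgebra $\goa\subset\gou$.

For $p=0$, Panyushev \cite{Pa} indexed the $B$-orbits in $\goa$ by the orthogonal sets of weights of $\goa$. Their closure order was found by Gandini and Maffei \cite{GM} for abelian nilradicals, and by Gandini, Maffei, M\"oseneder Frajria and Papi \cite{GMMP} for all $\goa$. The main theorem of \cite{GMMP} attaches to each orbit an involution in the affine Weyl group, and reads off the dimension and the closure of the orbit from the length function and the Bruhat order. It requires that $p$ is not \emph{very bad}, that is, $p\neq2$ in types $B,C,F_4,G_2$ and $p\neq3$ in type $G_2$.

In characteristic zero this theorem was carried over to the nilpotent elements of height two in \cite{GMP2}. For the abelian subalgebras of a periodically graded Lie algebra, the orbits were parametrized in \cite{GMP1}, without the closure order. For $p=2$, Carmassi \cite{Ca} parametrized the Borel orbits on Hermitian symmetric varieties, which covers the nilradicals that are abelian in characteristic zero. To our knowledge, the closure order in very bad characteristic has not been described even for these.

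We extend the theorem of \cite{GMMP} in two directions: we find its exact range of validity among all Kac--Moody groups, and we settle the very bad characteristics.

Let $\cG$ be a Kac--Moody group over $\mk$, with Borel subgroup $\cB$ and Weyl group $W$, and let $x_0\in\cG/\cB$ be the base point. For $w\in W$ put
$$
N(w)=\{\beta>0 : w\beta<0\},\qquad Y_w=w^{-1}\cB wx_0,\qquad H_w=\cB\cap w^{-1}\cB w.
$$
The $H_w$-orbits in $Y_w$ correspond to the $\cB$-orbits on pairs of points of the Schubert cell $\cB wx_0$. Call $w$ \emph{commutative} if the sum of two elements of $N(w)$ is never a root. In simply laced type these are the fully commutative elements, see \cite{FS}. For a set $S\subset N(w)$ of pairwise orthogonal roots put
$$
\sigma_S=\prod_{\beta\in S}s_\beta,\qquad \cO_S=Y_w\cap\cB\sigma_Sx_0 .
$$

\begin{mainthm}[see Propositions \ref{prop:strata}, \ref{prop:converse} and Theorems \ref{thm:orbits}, \ref{thm:order}]\label{main1}
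Let $w\in W$ be commutative. Then $Y_w$ is the disjoint union of the varieties $\cO_S$, with $S\subset N(w)$ orthogonal. They are irreducible, and
$$
\cO_{S'}\subset\overline{\cO_S}\iff\sigma_{S'}\leq\sigma_S,\qquad\qquad \dim\cO_S=\frac{\ell(\sigma_S)+|S|}2 .
$$
They are the $H_w$-orbits in $Y_w$, provided that
\begin{equation}\label{eq:p}\tag{$*$}
\pair\beta\gamma\neq0\text{ in }\mk\text{ for all distinct non-orthogonal }\beta,\gamma\in N(w).
\end{equation}
Conversely, if $p=0$ and $w$ is not commutative, then some Schubert cell contains more than one $H_w$-orbit of $Y_w$.
\end{mainthm}

The theorem of \cite{GMMP} is the case of the minuscule elements in an untwisted affine Weyl group. Other affine elements give the same statement for the Borel stable abelian subalgebras of $\gog_1$, for any periodic grading $\gog=\bigoplus\gog_i$ of a simple Lie algebra in characteristic zero (Corollary \ref{cor:graded}). This includes the subalgebras with non-spherical saturation studied in \cite{GMP1}.

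In very bad characteristic the statement of \cite{GMMP} is false. For instance, if $G=\Sp_4$ and $p=2$, the ideal of symmetric $2\times2$ matrices has six orbits but only five orthogonal sets of weights. Moreover, new abelian ideals appear, because some structure constants vanish.

\begin{mainthm}[see Corollary \ref{cor:BC} and Propositions \ref{prop:F4}, \ref{prop:G2}]\label{main2}
Suppose that $p$ is very bad for $G$. Then $B$ has finitely many orbits in every abelian ideal $\goa$, and they are described as follows.
\begin{enumerate}[\indent i)]
\item In types $B_n$ and $C_n$, every $x\in\goa$ determines two alternating matrices, of sizes $2n$ and $2n+1$. We have $y\in\overline{Bx}$ if and only if every upper left submatrix for $y$ has rank at most that of the corresponding submatrix for $x$. The orbits are indexed by decorated involutions, and their dimensions are given by \eqref{eq:dim}.
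\item In type $F_4$, the union of all abelian ideals consists of $82$ orbits, whose closures are listed in Proposition \ref{prop:F4}.
\item In type $G_2$, the orbit closures are the $B$-stable subspaces of $\goa$.
\end{enumerate}
\end{mainthm}

Together with \cite{GMMP}, this describes the orbits in abelian ideals and their closures with no assumption on $\mk$.

To prove Theorem \ref{main1} we argue by induction on descents of involutions, in the manner of Richardson and Springer \cite{RS}. The idea of treating two kinds of descents separately is taken from \cite{GMMP}. In our setting there is no finite dimensional group $G$ acting on an ambient space. Its role is played by Proposition \ref{prop:key}, which produces a smaller cell on which a Levi subgroup of semisimple rank one acts. In Theorem \ref{main2} i), the labels are an alternating analogue of Magyar's decorated permutations \cite{Mag}, and the use of two matrices is similar to the use of two permutations by Colarusso and Evens \cite{CE}. The passage from $\goa$ to forms is modelled on Kato's comparison of the ordinary and exotic nilpotent cones in characteristic two \cite{Kat}.

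Section \ref{sec:prel} fixes the notation and Section \ref{sec:comm} contains the combinatorics of commutative elements. Orbits and dimensions are treated in Section \ref{sec:dim}, and closures in Section \ref{sec:order}. Section \ref{sec:bad}, on very bad characteristic, can be read independently.

\section{Notation and preliminaries}\label{sec:prel}

Fix a generalized Cartan matrix, not necessarily symmetrizable, and a root datum with linearly independent simple roots and coroots. Let $\cG\supset\cB\supset\cT$ be the associated complete Kac--Moody group of Mathieu, with its standard Borel subgroup and torus. We write $\Phi\supset\Phi^+\supset\Delta$ for the roots, the positive roots and the simple roots. A real root $\beta$ has a root vector $e_\beta$ and a root subgroup $U_\beta=u_\beta(\mk)$. Elements of $W$ and their representatives are denoted by the same letter.

For real roots $\beta,\gamma$ the integers $\pair\beta\gamma$ and $\pair\gamma\beta$ have the same sign. Root strings in the direction of a real root are unbroken. We use the following standard facts, see \cite{Mat}, \cite[Chapter 8]{Mar}, and \cite{Ku} for $p=0$.
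\begin{itemize}
\item The closure order on the Schubert cells of $\cG/\cB$ is the Bruhat order.
\item The product $A_w=\prod_{\beta\in N(w)}U_{-\beta}$ is a unipotent group, and $a\mapsto ax_0$ is an isomorphism $A_w\to Y_w$. We identify these two varieties.
\item A set $\Gamma\subset\Phi^+$ closed under root addition defines a connected pro-unipotent group $U_\Gamma$, normalized by $\cT$, whose Lie algebra $\gou_\Gamma$ is the product of the root spaces of $\Gamma$. It acts on each Schubert variety through an algebraic quotient, and $wU_\Gamma w^{-1}=U_{w\Gamma}$ if $w\Gamma\subset\Phi^+$. We have $H_w=\cT U_{\Phi^+\smallsetminus N(w)}$.
\end{itemize}

We call $v$ a \emph{suffix} of $w$ if $w=w_1v$ with $\ell(w)=\ell(w_1)+\ell(v)$. In this case $N(w)=N(v)\sqcup v^{-1}N(w_1)$. Thus $v$ and $w_1$ inherit from $w$ both commutativity and condition \eqref{eq:p}.

Let $\alpha\in\Delta$ and $s=s_\alpha$, and let $\sigma\in W$ be an involution (we allow $\sigma=1$). The double coset $\langle s\rangle\sigma\langle s\rangle$ contains exactly two involutions: its minimum $\sigma^-$ and its maximum $\sigma^+$. If $\sigma\alpha=\pm\alpha$ then $\sigma^+=\sigma^-s$. Otherwise $\sigma^+=s\sigma^-s$ and $\ell(\sigma^+)=\ell(\sigma^-)+2$. We have $\sigma=\sigma^+$ exactly when $\sigma\alpha<0$, and then $\alpha$ is called a \emph{descent} of $\sigma$. Passing to minimal coset representatives preserves the Bruhat order \cite[Proposition 2.5.1]{BB}, so for involutions
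\begin{equation}\label{eq:lift}
\tau\leq\sigma\ \Longrightarrow\ \tau^-\leq\sigma^- .
\end{equation}

\section{Commutative elements and descents of involutions}\label{sec:comm}

In this section $w$ is commutative. Two positive real roots with negative pairing add up to a root, hence
\begin{equation}\label{eq:acute}
\pair\beta\gamma\geq0\qquad\text{for all }\beta,\gamma\in N(w).
\end{equation}
If $i\beta+j\gamma$ were a root for some $i,j\geq1$, then by \eqref{eq:acute} the root strings would give the roots $\beta+j\gamma$ and $\beta+\gamma$. Therefore $A_w$ is abelian. We also note that, for $\alpha\in\Delta\smallsetminus N(w)$,
\begin{equation}\label{eq:down}
\beta\in N(w),\ \pair\beta\alpha\geq0\ \Longrightarrow\ s_\alpha\beta\in N(w),
\end{equation}
because $s_\alpha\beta>0$ and $ws_\alpha\beta=w\beta-\pair\beta\alpha w\alpha<0$.

\begin{lemma}\label{lem:split}
Let $\alpha\in\Delta\smallsetminus N(w)$, and assume that $v\alpha\notin\Delta$ for every suffix $v\neq1$ of $w$. Let $\beta\in N(w)$.
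\begin{enumerate}[\indent i)]
\item We have $\pair\alpha\beta\leq0$.
\item If $\pair\alpha\beta=0$, then $k\beta=\eta+\eta'+c\alpha$ for some integers $k,c>0$ and some $\eta,\eta'\in N(w)$ not orthogonal to $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Choose a simple root $\alpha'\in N(w)$. Let $D$ be the dihedral group generated by $s_\alpha$ and $s_{\alpha'}$, of order $2m\leq\infty$. Write $w=w_1v$, with $v\in D$ and $w_1$ minimal in $wD$. Then $v\neq1$, so $v\alpha$ is positive and not simple.

Suppose that $\beta\in N(v)$. The set $N(v)$ consists of the first $\ell(v)$ roots of the sequence $\alpha',s_{\alpha'}\alpha,\dots$ If $m=\infty$, they all pair negatively with $\alpha$. If $m<\infty$, then $\ell(v)\leq m-2$ because $v\alpha\notin\Delta$. If $m=6$ we even have $\ell(v)\leq3$, since two of the first four roots are short and add up to a root. Hence $\ell(v)\leq m/2$, and no root of $N(v)$ forms an acute angle with $\alpha$.

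Suppose now that $\gamma=v\beta\in N(w_1)$ and that $\pair{v\alpha}\gamma>0$. Write $\{\alpha,\alpha'\}=\{\alpha_1,\alpha_2\}$ with $v^{-1}\alpha_2<0$. Since $-v^{-1}\alpha_2\in N(w)$, by \eqref{eq:acute} every root of $N(w_1)$ pairs non-positively with $\alpha_2$. It follows that $\pair{\alpha_1}\gamma>0$, so $s_{\alpha_1}\gamma\in N(w_1)$ by \eqref{eq:down}. Thus both $\alpha_2$ and $s_{\alpha_1}\alpha_2$ pair non-positively with $\gamma$. But $v\alpha$ is a nonnegative combination of these two roots, because $v\alpha$ and $s_{\alpha_1}v\alpha$ are both positive. This is a contradiction.

ii) The hypothesis passes to suffixes. By induction on $\ell(w)$ we may assume that $N(w)=N(w')\sqcup\{\beta\}$ for a suffix $w'$, so that $w'\beta\in\Delta$.

Some $\nu\in N(w')$ satisfies $\pair\nu\beta>0$. Otherwise $w'$, which is a product of reflections in roots of $N(w')$, would fix $\beta$. Then $\beta$ would be simple, and $s_\beta$ would be a suffix of $w$ fixing $\alpha$. If $\nu$ is orthogonal to $\alpha$, apply the inductive assumption to $\nu$ and pair the resulting equality with $\beta^\vee$. In either case we find $\eta\in N(w')$ with $\pair\eta\alpha<0$ and $k=\pair\eta\beta>0$.

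The root $s_\beta\eta=\eta-k\beta$ is made negative by $w'$, and it is not in $N(w)$ by \eqref{eq:acute}. So it is negative. It differs from $-\alpha$, since it is not orthogonal to $\beta$. Hence
$$\eta'=-s_\alpha s_\beta\eta=k\beta-s_\alpha\eta$$
is a positive root. By i), the positive root $s_\alpha\eta$ is not in $N(w)$, so $w\eta'<0$. Thus $\eta'\in N(w)$ and $\pair{\eta'}\alpha=\pair\eta\alpha$, and the claim holds with $c=-\pair\eta\alpha$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $\alpha\in\Delta\smallsetminus N(w)$, and let $v$ be a suffix of $w$ of maximal length such that $v\alpha\in\Delta$. If $S\subset N(w)$ is orthogonal and $\alpha$ is a descent of $\sigma_S$, then $S\subset N(v)$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:split} applies to $wv^{-1}$ and $v\alpha$. Applying $v^{-1}$, we see that its conclusions hold for $\alpha$ and every $\beta\in N(w)\smallsetminus N(v)$.

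Since $\sigma_S\alpha=\alpha-\sum_{\beta\in S}\pair\alpha\beta\beta$ is negative, there is $\beta_0\in S$ with $n_0=\pair\alpha{\beta_0}>0$. By Lemma \ref{lem:split} i) we have $\beta_0\in N(v)$. By \eqref{eq:down} we have $s_\alpha\beta_0\in N(w)$. Pairing this root with the other elements of $S$, we get from \eqref{eq:acute} that $\pair\alpha\beta\leq0$ for all $\beta\in S\smallsetminus\{\beta_0\}$.

Suppose that $\beta\in S\smallsetminus N(v)$, and put $n=-\pair\alpha\beta\geq0$. If $n=0$, then Lemma \ref{lem:split} ii) and \eqref{eq:acute} give $k\pair\beta{\beta_0}\geq cn_0>0$, against the orthogonality of $S$. If $n>0$, consider the root
$$\mu=-s_\beta s_{\beta_0}\alpha=-\alpha+n_0\beta_0-n\beta .$$
It is obtained from $-\sigma_S\alpha$ by adding positive roots, so it is positive. Since $v\alpha>0$, $v\beta_0<0$ and $v\beta>0$, we have $\mu\in N(v)\subset N(w)$. But $\pair\mu\beta=-n<0$, against \eqref{eq:acute}.
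\end{proof}

\section{Orbits and dimension formulas}\label{sec:dim}

Let $w$ be commutative and let $\alpha\in\Delta\cap N(w)$. Put $s=s_\alpha$ and $u=ws$, so that $N(w)=\{\alpha\}\sqcup sN(u)$. Every $a\in A_w$ is uniquely written as
$$a=s\,a'\,u_\alpha(c)\,s^{-1},\qquad a'\in A_u,\quad c\in\mk .$$
Thus $Y_w\simeq Y_u\times\mathbb A^1$, and we denote by $\pr:Y_w\to Y_u$ the projection. Given an orthogonal $S\subset N(w)$, put $R=s(S\smallsetminus\{\alpha\})\subset N(u)$ and $\rho=\sigma_R$. There are three cases:
\begin{enumerate}[\indent(a)]
\item $\alpha$ is orthogonal to $S$, and $\sigma_S=\rho$;
\item $\alpha\in S$, and $\sigma_S=\rho s$;
\item $\alpha\notin S$ is not orthogonal to $S$, and $\sigma_S=s\rho s$.
\end{enumerate}
By \eqref{eq:acute}, every root of $R$ pairs non-positively with $\alpha$. Hence $\rho\alpha>0$, with $\rho\alpha=\alpha$ exactly in cases (a) and (b). So $\rho=\sigma_S^-$ in all cases. Moreover $\sigma_S\alpha$ equals $\alpha$ in case (a), equals $-\alpha$ in case (b), and is some other negative root in case (c).

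\begin{proposition}\label{prop:strata}
Let $w$ be commutative. The map $S\mapsto\sigma_S$ is injective on the orthogonal subsets of $N(w)$, and $Y_w=\bigsqcup_S\cO_S$. Each $\cO_S$ is irreducible of dimension $\frac12(\ell(\sigma_S)+|S|)$.

In the notation above, $\cO_S$ is the graph of a regular function on $\cO_R$ in case {\rm(a)}, the complement of this graph in $\pr^{-1}(\cO_R)$ in case {\rm(b)}, and the whole of $\pr^{-1}(\cO_R)$ in case {\rm(c)}.
\end{proposition}

\begin{proof}
We argue by induction on $\ell(w)$, the case $w=1$ being trivial. The involution $\sigma_S$ determines both the case and $\rho$, hence it determines $S$.

Let $R\subset N(u)$ be orthogonal, let $a'\in\cO_R$ and let $a=sa'u_\alpha(c)s^{-1}$. If $\rho\alpha\neq\alpha$, then $\ell(s\rho s)=\ell(\rho)+2$, so $a\in\cB s\rho s\cB$ for every $c$.

Suppose that $\rho\alpha=\alpha$, and put $\cB'=\cB\cap s\cB s^{-1}$. The Bruhat decomposition gives
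$$a'=b\,\rho\,b'\,u_\alpha(\varphi(a')),\qquad b\in\prod_{\beta\in N(\rho)}U_\beta\subset\cB',\quad b'\in\cB',$$
where $\varphi$ is a regular function on $\cO_R$. Therefore $a\in\cB'\rho\cB'\,su_\alpha(\varphi(a')+c)s^{-1}$. This set lies in $\cB\rho\cB$ if $c=-\varphi(a')$, and in $\cB\rho s\cB$ otherwise.

This proves the decomposition of $Y_w$, the last assertion and the irreducibility. In passing from $R$ to $S$, both sides of the dimension formula are unchanged in case (a), and both increase by one in cases (b) and (c).
\end{proof}

Denote by $y_S$ any point $\prod_{\beta\in S}u_{-\beta}(c_\beta)$ with all $c_\beta\neq0$. These points form a single $\cT$-orbit, because $S$ is linearly independent. The subgroups $U_{-\beta}$ with $\beta\in S$ commute. Conjugating by the reflections $s_\beta$, we see that the subgroups $\langle U_\beta,U_{-\beta}\rangle$ commute as well. Since $u_{-\beta}(c_\beta)\in U_\beta s_\beta\cT U_\beta$, we get $y_S\in\cO_S$.

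Call $\Gamma\subset\Phi^+\smallsetminus N(w)$ \emph{sufficient} for $w$ if it is closed under root addition and contains every positive root which is a difference of two elements of $N(w)$. By commutativity $\Phi^+\smallsetminus N(w)$ is sufficient, so the next theorem applies in particular to $H_w$.

\begin{theorem}\label{thm:orbits}
Let $w$ be commutative, assume \eqref{eq:p}, and let $\Gamma$ be sufficient for $w$. Then $\cO_S=\cT U_\Gamma\, y_S$ for every orthogonal $S\subset N(w)$.
\end{theorem}

\begin{proof}
We prove this by induction on $\ell(w)$, together with the equality $\dim(\gou_\Gamma\cdot y_S)=\dim U_\Gamma y_S$. Here $\gou_\Gamma\cdot y_S$ is the image of the differential of the orbit map.

Keep the notation above. The root $\alpha$ is not a difference $\beta-\gamma$ of elements of $N(u)$, since otherwise $s\beta+\alpha=s\gamma$. Hence $s\Gamma$ is sufficient for $u$. Let $\mathcal P$ be the minimal parabolic subgroup attached to $\alpha$. Then $Y_u$ maps injectively to $\cG/\mathcal P$, and $\pr(y)$ has the same image as $s^{-1}y$. It follows that $\pr(hy)=(s^{-1}hs)\pr(y)$ for $h\in\cT U_\Gamma$.

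Put $y_R=\pr(y_S)$ and $d=\dim U_{s\Gamma}y_R$. The variety $Z=\pr^{-1}(U_{s\Gamma}y_R)$ is irreducible of dimension $d+1$. The orbit $U_\Gamma y_S$ is closed in $Z$, because the orbits of a unipotent group on an affine variety are closed. By induction, every $\cT U_\Gamma$-orbit in $\cO_S$ meets the line $\pr^{-1}(y_R)$, and the differential of $\pr$ maps $\gou_\Gamma\cdot y_S$ onto a space of dimension $d$.

In cases (a) and (b) we have $Z\not\subset\cO_S$. So $\dim U_\Gamma y_S\leq d$, and both dimensions are equal to $d$. Moreover $\cO_S\cap\pr^{-1}(y_R)\subset\cT y_S$ by Proposition \ref{prop:strata}, which proves the claim.

In case (c), choose $\beta\in S$ with $\pair\alpha\beta>0$. Then $\beta-\alpha$ is a positive root, so $\xi=[e_\beta,e_{-\alpha}]$ lies in $\gou_\Gamma$. The group $A_w$ fixes $e_{-\alpha}$, and $U_{-\gamma}$ fixes $e_\beta$ for $\gamma\in S\smallsetminus\{\beta\}$. Since $[e_{-\beta},e_{-\alpha}]=0$, we get
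$$\Ad(y_S^{-1})\xi=[\Ad(u_{-\beta}(-c_\beta))e_\beta,\,e_{-\alpha}]=\xi\pm c_\beta\pair\alpha\beta\,e_{-\alpha}.$$
By \eqref{eq:p}, the vector $\xi\cdot y_S$ is a nonzero tangent vector to the fibre of $\pr$. So both dimensions are equal to $d+1$, and $U_\Gamma y_S=Z$ contains $\pr^{-1}(y_R)$.
\end{proof}

Commutativity cannot be weakened.

\begin{proposition}\label{prop:converse}
Suppose that $p=0$ and that $w$ is not commutative. Then there is $y\in Y_w$ such that $H_wy\neq Y_w\cap\cB y$.
\end{proposition}

\begin{proof}
Choose a root $\beta=\gamma+\gamma'$ of maximal height with $\gamma,\gamma'\in N(w)$. Then $\beta\in N(w)$. Let $v$ be a suffix of $w$ such that $\beta\in N(v)$ and $N(v)\smallsetminus\{\beta\}$ is again an inversion set. The latter is closed under root addition, so we may assume that $\gamma'\notin N(v)$. Put $y=u_{-\beta}(1)x_0$. Since $U_{\gamma'}\subset H_v$, the curve $U_{\gamma'}y$ lies in $Y_v\cap\cB y\subset Y_w\cap\cB y$.

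Translate tangent vectors from $y$ to $x_0$ by $u_{-\beta}(-1)$. The tangent vector of the curve then has a nonzero component of weight $-\gamma$. A tangent vector of $H_wy$ can have such a component only if $H_w$ has a root $k\beta-\gamma$ with $k\geq1$. For $k=1$ this is $\gamma'$, which lies in $N(w)$. For $k\geq2$ it is not a root, because $\beta+\gamma'$ is not a root by the choice of $\beta$. So the curve is not contained in $H_wy$.
\end{proof}

\section{The Bruhat order on $Y_w$}\label{sec:order}

Let $\alpha\in\Delta$, and let $L$ be the group generated by $\cT$ and $U_{\pm\alpha}$. Suppose that $v$ is commutative and $v\alpha\in\Delta$. If $\beta\in N(v)$, then every root $i\beta+j\alpha$ with $i\geq1$ and $j\in\mathbb Z$ is positive and is made negative by $v$. Hence $L$ normalizes $A_v$, and it acts on $Y_v=A_v$ by conjugation.

\begin{lemma}\label{lem:levi}
Let $S\subset N(v)$ be orthogonal, and suppose that $\alpha$ is a descent of $\sigma_S$. Then $\sigma_S^-=\sigma_{S^-}$ for an orthogonal set $S^-\subset N(v)$, and
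$$L\cdot\cO_{S^-}=\cO_S\sqcup\cO_{S^-}\subset\overline{\cO_S}.$$
In particular $\overline{\cO_S}$ is $L$-stable.
\end{lemma}

\begin{proof}
Let $a\in\cO_S$, and identify $L/(L\cap\cB)$ with $\mathbb P^1$. The condition $g^{-1}ah\notin\cB\sigma_S\cB$ defines a closed subset of $\mathbb P^1\times\mathbb P^1$, because $\sigma_S=\sigma_S^+$. This subset projects onto the first factor, since every coset $g^{-1}aL$ meets some $\cB\tau\cB$ with $\tau s_\alpha>\tau$. So it contains a curve, and therefore it meets the diagonal. Thus $g^{-1}ag\notin\cO_S$ for some $g\in L$.

By Proposition \ref{prop:strata}, only cells of involutions meet $Y_v$. Hence $g^{-1}ag$ lies in the cell of $\sigma_S^-$. This shows that $S^-$ exists and that $\cO_S\subset L\cdot\cO_{S^-}$. For the same reason $\cO_S\sqcup\cO_{S^-}$ is $L$-stable, so it equals the irreducible set $L\cdot\cO_{S^-}$. Its open subset $\cO_S$ is then dense.
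\end{proof}

\begin{theorem}\label{thm:order}
Let $w$ be commutative and let $S,S'\subset N(w)$ be orthogonal. In any characteristic, $\cO_{S'}\subset\overline{\cO_S}$ if and only if $\sigma_{S'}\leq\sigma_S$.
\end{theorem}

\begin{proof}
The inequality is necessary, by the closure relations in $\cG/\cB$. We prove that it is sufficient by induction on $\ell(\sigma_S)$, for all $w$ at once. The case $\sigma_S=1$ is trivial, so let $\alpha\in\Delta$ be a descent of $\sigma_S$.

\textit{Case 1.} Suppose that $\alpha\in N(w)$. Let $R,R'\subset N(ws_\alpha)$ be attached to $S,S'$ as in Section \ref{sec:dim}. By \eqref{eq:lift} we have $\sigma_{R'}\leq\sigma_R<\sigma_S$, so $\cO_{R'}\subset\overline{\cO_R}$ by induction. The set $S$ is in case (b) or (c), so Proposition \ref{prop:strata} gives
$$\overline{\cO_S}=\pr^{-1}(\overline{\cO_R})\supset\cO_{S'}.$$

\textit{Case 2.} Suppose that $\alpha\notin N(w)$, and let $v$ be as in Proposition \ref{prop:key}. For an orthogonal set $Q\subset N(v)$, the variety $\cO_Q$ is the same in $Y_v$ and in $Y_w$: the first is closed in the second, and they are irreducible of equal dimension. By Proposition \ref{prop:key} we have $S\subset N(v)$. So by Lemma \ref{lem:levi} the variety $\overline{\cO_S}$ is $L$-stable and contains $\overline{\cO_{S^-}}$.

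If $\alpha$ is not a descent of $\sigma_{S'}$, then $\sigma_{S'}\leq\sigma_{S^-}$ by \eqref{eq:lift}, and $\cO_{S'}\subset\overline{\cO_{S^-}}$ by induction. If it is a descent, then $S'\subset N(v)$ as well. In this case \eqref{eq:lift}, the inductive assumption and Lemma \ref{lem:levi} give
\[\cO_{S'}\subset L\cdot\cO_{(S')^-}\subset L\cdot\overline{\cO_{S^-}}\subset\overline{\cO_S}.\qedhere\]
\end{proof}

\subsection{Abelian subalgebras in graded Lie algebras}
Let $p=0$, and let $\gog=\bigoplus_{i\in\mathbb Z/m}\gog_i$ be a graded simple Lie algebra. Let $B_0\supset T_0$ be a Borel subgroup and a maximal torus of the connected group of automorphisms with Lie algebra $\gog_0$. By \cite[Chapter 8]{Kac},
$$\widehat\gog=\bigoplus_{j\in\mathbb Z}z^j\gog_{-j}\oplus\mk C\oplus\mk d$$
is an affine Kac--Moody algebra. Its positive roots are those of positive degree together with those of $B_0$. A set $S$ of pairwise orthogonal nonzero $T_0$-weights of $\gog_1$ lifts to a set $\widehat S$ of real roots of degree $-1$. Let $e_S\in\gog_1$ be the sum of the corresponding weight vectors.

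\begin{corollary}\label{cor:graded}
Let $\goa\subset\gog_1$ be a $B_0$-stable abelian subalgebra. Then $S\mapsto B_0e_S$ is a bijection from the orthogonal sets of weights of $\goa$ to the $B_0$-orbits in $\goa$, and
$$e_{S'}\in\overline{B_0e_S}\iff\sigma_{\widehat S'}\leq\sigma_{\widehat S},\qquad\qquad\dim B_0e_S=\frac{\ell(\sigma_{\widehat S})+|S|}2 .$$
\end{corollary}

The bijection is due to \cite{GMP1}. The encoding of $\goa$ used below goes back to Peterson for $m=1$ and to \cite{CMP} for $m=2$.

\begin{proof}
An element $h\in\goa$ of weight zero is semisimple \cite[Lemma 8.1]{Kac}, and $\ad(h)^2$ kills the Lie algebra of $B_0$. So $h$ is fixed by $B_0$. The highest weights of $z^{-1}\gog_1$ are opposites of simple roots of $\widehat\gog$, hence they are nontrivial on $T_0$. Thus $h=0$.

The weights of $z^{-1}\goa$ therefore form a set $-N$ of real roots. The bracket of a real root vector with a root space is nonzero whenever the sum of the two roots is a root. As $\goa$ is abelian, no sum of two elements of $N$ is a root. As $\goa$ is $B_0$-stable, the complement of $N$ in the positive roots is closed under root addition. A finite set of positive roots which is closed and has closed complement is an inversion set (see \cite[Section 2]{GMP1}). So $N=N(w)$ with $w$ commutative.

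The set $\Gamma$ of the positive roots of degree zero is sufficient for $w$, and $B_0=T_0U_\Gamma$. The exponential is a $B_0$-equivariant isomorphism $z^{-1}\goa\to Y_w$. Since $S$ is linearly independent on $T_0$, the tori $T_0$ and $\cT$ have the same orbit through $z^{-1}e_S$. Now apply Proposition \ref{prop:strata} and Theorems \ref{thm:orbits} and \ref{thm:order}.
\end{proof}

\begin{remark}
If $w$ is a minuscule element as in \cite{GMMP}, then \eqref{eq:p} holds whenever $p$ is not very bad, and the roots of $B$ form a sufficient set. The same argument thus recovers the main theorem of that paper.
\end{remark}

\section{Abelian ideals in very bad characteristic}\label{sec:bad}

We return to the quasi simple group $G$, with a maximal torus $T\subset B$. The $B$-module $\gou$ does not depend on the isogeny type of $G$, and an abelian ideal is the sum of the root spaces of a set $\Psi$ of positive roots. We use Chevalley's formulas \cite{St}, and the fact that $T$ and the simple root subgroups generate $B$. In types $B$, $C$ and $F_4$, two roots at an obtuse angle have structure constant $\pm1$, and the formulas give:
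\begin{equation}\label{eq:Psi}
\begin{gathered}
(\beta,\beta')\geq0\ \text{ for all }\beta,\beta'\in\Psi;\\
s_\gamma\beta\in\Psi\ \text{ if }\beta\in\Psi,\ \gamma>0\text{ and }(\beta,\gamma)<0 .
\end{gathered}
\end{equation}

\subsection{Pairs of forms}
In this subsection $p$ is arbitrary. Let $V$ have basis $v_1,\dots,v_q$, put $V_i=\langle v_1,\dots,v_i\rangle$, and let $B_V\subset\GL(V)$ be the stabilizer of this flag. We study the $B_V$-orbits in $X=\Lambda^2V^*\oplus V^*$.

A point $x=(\omega,f)$ defines an alternating form $\widetilde\omega$ on $\mk v_0\oplus V$, which extends $\omega$ and satisfies $\widetilde\omega(v_0,v)=f(v)$. For $0\leq i,j\leq q$ put
$$r_{ij}(x)=\rk\omega|_{V_i\times V_j},\qquad\widetilde r_{ij}(x)=\rk\widetilde\omega|_{(\mk v_0\oplus V_i)\times(\mk v_0\oplus V_j)} .$$

By Gaussian elimination, $\omega$ is $B_V$-conjugate to a unique form $\omega_\pi=\sum v_a^*\wedge v_b^*$, where the sum is over the two-cycles $a<b$ of an involution $\pi$ of $\{1,\dots,q\}$. \emph{If $a$ lies in no two-cycle, we set $\pi a=\infty$}, and we put $V_{\infty-1}=V$. Define a partial order by
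$$a\trianglelefteq b\iff a\leq b\ \text{ and }\ \pi a\geq\pi b .$$
A \emph{decorated involution} is a pair $(\pi,I)$, where $I$ is an upper set for $\trianglelefteq$. Put $x_{\pi,I}=(\omega_\pi,\sum v_a^*)$, the sum being over the minimal elements of $I$. Let $\chi_{ij}=1$ if some $a\in I$ satisfies $a\leq i$ and $\pi a>j$, and let $\chi_{ij}=0$ otherwise.

\begin{proposition}\label{prop:forms}
The points $x_{\pi,I}$ represent the $B_V$-orbits in $X$, each exactly once. Their ranks are
\begin{equation}\label{eq:ranks}
r_{ij}=|\{a\leq i:\pi a\leq j\}|,\qquad\widetilde r_{ij}=r_{ij}+\chi_{ij}+\chi_{ji},
\end{equation}
and
\begin{equation}\label{eq:dim}
\dim B_Vx_{\pi,I}=|I|+|\{(a,b):a<b,\text{ and }\pi a\leq b\text{ or }\pi b\leq a\}| .
\end{equation}
\end{proposition}

\begin{proof}
Let $K\subset B_V$ be the stabilizer of $\omega_\pi$. Given $f=\sum f_av_a^*$, let $I$ be the upper set generated by its support. Then $b\in I$ if and only if $f$ does not vanish on $V_b\cap V_{\pi b-1}^\perp=\langle v_a:a\trianglelefteq b\rangle$. Hence the linear forms with a given $I$ make up a $K$-stable open subset of $\langle v_b^*:b\in I\rangle$. To see that this subset is a single orbit, it is enough to show that every $v_b^*$ with $b\in I$ is tangent to $Kf$ at $f$.

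Choose $a\trianglelefteq b$ minimal in $I$, so that $f_a\neq0$. If $\pi a=\infty$ or $\pi a=b$, then the substitution $v_b\mapsto v_b+tv_a$ preserves $\omega_\pi$ and gives the tangent vector $f_av_b^*$. Otherwise we combine it with $v_{\pi a}\mapsto v_{\pi a}\pm tv_{\pi b}$, or with the inverse scaling of $v_{\pi a}$ if $a=b$. This gives the tangent vector $f_av_b^*\pm f_{\pi b}v_{\pi a}^*$. If $f_{\pi b}\neq0$, then $\pi a\in I$ because $\pi b\trianglelefteq\pi a$. Since $a$ and $\pi a$ are comparable, we get $a\trianglelefteq\pi a$, so $v_{\pi a}^*$ is tangent by the first case. Thus $v_b^*$ is always tangent.

The minimal elements of $I$ never include both $a$ and $\pi a$. So \eqref{eq:ranks} follows by eliminating the nonzero entries of $\omega_\pi$ from the matrix of $\widetilde\omega$. Finally, build a form in $B_V\omega_\pi$ by choosing its entries $\omega(v_a,v_b)$, $a<b$, in lexicographic order. The prescribed rank $r_{ab}$ determines the entry if $\pi a>b$ and $\pi b>a$, and otherwise it excludes at most one value. This gives \eqref{eq:dim}.
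\end{proof}

Let $Z(x)$ be the set of all $y\in X$ with $r_{ij}(y)\leq r_{ij}(x)$ and $\widetilde r_{ij}(y)\leq\widetilde r_{ij}(x)$ for all $i,j$. It is closed and $B_V$-stable. For $0<i<q$, let $P_i$ be the stabilizer of all the $V_j$ with $j\neq i$.

\begin{lemma}\label{lem:pencil}
Let $x,y\in X$.
\begin{enumerate}[\indent i)]
\item The set $\{gB_V\in P_i/B_V:g^{-1}y\in Z(x)\}$ is empty, a point, or all of $P_i/B_V$.
\item If $\overline{B_Vx}$ is $P_i$-stable, then so is $Z(x)$.
\item If $\overline{B_Vx}$ is $\GL(V)$-stable, then it equals $Z(x)$.
\item Every $\GL(V)$-orbit contained in $Z(x)$ is contained in $\overline{B_Vx}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Acting by $P_i$ amounts to replacing $V_i/V_{i-1}$ with another line $\lambda$ in the plane $V_{i+1}/V_{i-1}$. This affects only the ranks having $i$ as an index. For $j\neq i$, let $F_j$ be the image of $V_{i+1}\cap V_j^\perp$ in this plane. Then $r_{ij}=r_{i-1,j}$ if $\lambda\subset F_j$, and $r_{ij}=r_{i-1,j}+1$ otherwise. The rank $r_{ii}$ is the even one among $r_{i,i-1}$ and $r_{i,i-1}+1$, so the inequality for $r_{ii}$ is redundant. The same remarks apply to $\widetilde\omega$. Each remaining inequality thus defines a linear subspace of $\mathbb P^1$, and i) follows.

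We always have $r_{ij}\leq\min(r_{i-1,j}+1,r_{i+1,j})$, with equality for generic $\lambda$, and likewise for $\widetilde r$. Under the hypothesis of ii), equality holds at $x$. So the inequalities involving the index $i$ follow from the others, which proves ii).

Let $X_m\subset X$ consist of the pairs which only involve $v_1^*,\dots,v_m^*$, and let $X^0_m\subset X_m$ be defined by $f=0$. A $\GL(V)$-orbit is determined by the dimension of $\operatorname{im}\omega+\mk f\subset V^*$ and by whether $f=0$. The orbit closures are
\begin{gather*}
\GL(V)X_{2k}=\{\rk\widetilde\omega\leq2k\},\qquad\GL(V)X_{2k+1}=\{\rk\omega\leq2k\},\\
\GL(V)X^0_{2k}=\{\rk\omega\leq2k,\ \widetilde r_{0q}=0\}.
\end{gather*}
This proves iii).

For iv), suppose that $X_m\subset Z(x)$. A generic point of $X_m$ has $r_{kk}=k$ for even $k\leq m$ and $\widetilde r_{kk}=k+1$ for odd $k\leq m$. These are the largest possible values. So they are attained by $x$, and also by its projection $x'\in X_m$, which lies in the closure of the torus orbit of $x$. By \eqref{eq:ranks}, these values determine the orbit of a point of $X_m$: they force $\pi=(12)(34)\cdots$ with $\lfloor m/2\rfloor$ cycles, and they force $I$ to be generated by the odd $k\leq m$. Hence $X_m\subset\overline{B_Vx'}\subset\overline{B_Vx}$. As $X_m$ is stable under the opposite Borel subgroup, $B_VX_m$ is dense in $\GL(V)X_m$, and the claim follows. For $X_m^0$ we argue in the same way with $(\omega,0)$, which lies in $\overline{B_Vx}$ by the proof of Proposition \ref{prop:forms}.
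\end{proof}

\begin{theorem}\label{thm:forms}
For all $x\in X$ we have $\overline{B_Vx}=Z(x)$.
\end{theorem}

\begin{proof}
Put $Y=\overline{B_Vx}$. We use decreasing induction on $\dim Y$. By Lemma \ref{lem:pencil} iii) the claim holds when $Y$ is $\GL(V)$-stable. Let $C$ be an irreducible component of $Z(x)$ not contained in $Y$. We show that $C$ is stable under every $P_i$.

If $P_iY=Y$, this follows from Lemma \ref{lem:pencil} ii). Otherwise $P_iY$ is the closure of a larger orbit $B_Vx'$, and by induction $Z(x)\subset Z(x')=P_iY$. So for $y\in C\smallsetminus Y$ there is $g\in P_i\smallsetminus B_V$ with $g^{-1}y\in Y$. The set in Lemma \ref{lem:pencil} i) then contains two points, hence $P_iy\subset Z(x)$. Thus the irreducible set $P_iC$ lies in $Z(x)$, and so it equals $C$.

It follows that $C$ is $\GL(V)$-stable, which contradicts Lemma \ref{lem:pencil} iv).
\end{proof}

\subsection{Types $B_n$ and $C_n$}
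Let $p=2$. If $\gre_i-\gre_j\in\Psi$ with $1<i<j$, then by \eqref{eq:Psi} the set $\Psi$ contains $\gre_1-\gre_j$ and $\gre_i+\gre_j$, which form an obtuse angle. So this does not happen. Let $m+1$ be the least $j$ with $\gre_1-\gre_j\in\Psi$, and put $m=n$ if there is none. By \eqref{eq:Psi} again, $\Psi$ is contained in
$$\{c\gre_i:i\leq m\}\cup\{\gre_i+\gre_j:i<j\leq m\}\cup\{\gre_1\pm\gre_j:j>m\},$$
where $c=1$ in type $B_n$ and $c=2$ in type $C_n$. Let $\goa_m\subset\gou$ be the sum of these root spaces.

Let $E$ be the natural $\Sp_{2n}$-module, with basis $e_1,\dots,e_{2n}$ of weights $\gre_1,\dots,\gre_n$, $-\gre_n,\dots,-\gre_1$, and put $E_i=\langle e_1,\dots,e_i\rangle$. Take $V=E^*$, with the flag of the annihilators of the $E_i$. Then
$$M_m=(\Lambda^2E_m+e_1\wedge E_{2n-m})\oplus E_m$$
is a $B_V$-stable subspace of $X$. We define a map $M_m\to\goa_m$ as follows.

In type $C_n$, identify $\mathfrak{sp}_{2n}$ with the symmetric tensors in $E\otimes E$, and $\Lambda^2E$ with those having zero diagonal. The map is
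$$(\omega,f)\mapsto\omega+f\otimes f .$$

In type $B_n$, let $(E\oplus\mk e_0,Q)$ be the quadratic space of $G=\mathrm{SO}_{2n+1}$, where $e_0$ spans the radical of the polar form and $Q(e_0)=1$. Then $\gou\subset\Lambda^2(E\oplus\mk e_0)$, and the action on the quotient $E$ maps $B$ onto the Borel subgroup of $\Sp(E)$. Each $u\in E$ has a unique singular lift $\hat u=u+\sqrt{Q(u)}\,e_0$. For $\omega'\in\Lambda^2E_m$ and $u\in E_{2n-m}$, the map is
$$(\omega'+e_1\wedge u,\,f)\mapsto\omega'+e_1\wedge\hat u+e_0\wedge f .$$

In both types the map is $B$-equivariant and bijective. In coordinates it is triangular, and it involves only squares and square roots besides polynomial terms. So it is a Zariski homeomorphism. Denote its inverse by $\kappa:\goa_m\to M_m$.

\begin{corollary}\label{cor:BC}
Let $\goa\subset\goa_m$ be an abelian ideal. Its $B$-orbits are indexed by the decorated involutions with $x_{\pi,I}\in\kappa(\goa)$, and their dimensions are given by \eqref{eq:dim}. One orbit lies in the closure of another if and only if each of its ranks \eqref{eq:ranks} is at most the corresponding rank of the other.
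\end{corollary}

\begin{proof}
By Proposition \ref{prop:forms} and Theorem \ref{thm:forms}, it is enough to show that $B$ and $B_V$ have the same orbits in $M_m$. Both groups act through their restrictions to $E_{2n-m}=E_m\oplus E'$, where $E'=\langle e_{m+1},\dots,e_{2n-m}\rangle$. A triangular automorphism of this space which is trivial modulo $E_m$ comes from $B$. A triangular automorphism of $E'$ affects a point of $M_m$ only through its component $e_1\wedge u$ with $u\in E'$. The claim follows, because the Borel subgroups of $\GL(E')$ and of $\Sp(E')$ have the same orbits in $E'$.
\end{proof}

\subsection{Type $F_4$}
Let $p=2$, and number the simple roots so that $\alpha_1,\alpha_2$ are long. Consider the following long roots $\lambda_k$ and short roots $\mu_k$:
$$\begin{array}{c|ccccccc}
k&1&2&3&4&5&6&7\\ \hline
\lambda_k&2342&1342&1242&1222&1122&0122&1220\\
\mu_k&1232&1231&1221&1121&1111&1110&0121
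\end{array}$$
Order the indices by $0\prec1\prec\dots\prec6$ and $4\prec7$. Let $\goa_{ij}$ be spanned by the $e_{\lambda_k}$ with $k\preceq i$ and the $e_{\mu_k}$ with $k\preceq j$, where $e_{\lambda_0}=e_{\mu_0}=0$. Put
$$\cA=\bigcup_{(i,j)\neq(6,6)}\goa_{ij}=\goa_{65}\cup\goa_{56}\cup\goa_{67}\cup\goa_{76}\cup\goa_{77}.$$

If $\Psi$ contained a root outside the table, then by \eqref{eq:Psi} it would contain one of the obtuse pairs $\{1120,\lambda_4\}$ and $\{0111,\mu_4\}$. The pairs $\{\lambda_5,\lambda_7\}$, $\{\mu_5,\mu_7\}$ and $\{\lambda_6,\mu_6\}$ are obtuse as well. Conversely, the five spaces above are abelian ideals. Thus $\cA$ is the union of all abelian ideals.

For $\sum x_ke_{\lambda_k}+\sum y'_ke_{\mu_k}\in\cA$, put $y_k=y'_k$ if $k\geq4$, and
$$y_1=y_1'+\sqrt{x_1x_6+x_2x_5+x_3x_4},\qquad y_2=y_2'+\sqrt{x_3x_7},\qquad y_3=y_3'+\sqrt{x_4x_7}.$$
This change of coordinates is a homeomorphism of $\cA$. Since $x_5x_7=0$ on $\cA$, the simple root subgroups act in the new coordinates by
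\begin{equation}\label{eq:F4}
\begin{array}{llll}
u_{\alpha_1}(t):&x_1\mapsto x_1+tx_2,&x_5\mapsto x_5+tx_6,&y_4\mapsto y_4+ty_7,\\
u_{\alpha_2}(t):&x_2\mapsto x_2+tx_3,&x_4\mapsto x_4+tx_5,&y_3\mapsto y_3+ty_4,\\
u_{\alpha_3}(t):&y_2\mapsto y_2+ty_3,&y_4\mapsto y_4+ty_5,&x_3\mapsto x_3+t^2x_4,\\
u_{\alpha_4}(t):&y_1\mapsto y_1+ty_2,&y_5\mapsto y_5+ty_6,&x_4\mapsto x_4+t^2x_7 .
\end{array}
\end{equation}
In other words, $(x,y)$ embeds $\cA$ equivariantly in $\gog/\gog_s\oplus\gog_s$, where $\gog_s$ is the ideal of the Lie algebra $\gog$ of $G$ generated by the short root spaces. We work in this module from now on. There, for positive roots $\beta$ and $\gamma$, the vector $u_\gamma(t)e_\beta$ equals $e_\beta+t^{-\pair\beta\gamma}e_{s_\gamma\beta}$ if $(\beta,\gamma)<0$, and it equals $e_\beta$ otherwise. By \eqref{eq:F4}, the homeomorphism $\iota:(x_k,y_k)_k\mapsto(y_k^2,x_k)_k$ is compatible with the special isogeny of $G$, so it permutes the $B$-orbits.

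Let $\gom_{ij}$ be defined as $\goa_{ij}$, but in the new coordinates. Write $[i;j,k,\dots]$ for $e_{\lambda_i}+e_{\mu_j}+e_{\mu_k}+\cdots$. Consider the following points and varieties:
$$\begin{array}{l|l}
\text{point}&\text{variety}\\ \hline
{[2;7,4],\ [3;4,3],\ [3;7,3]}&\gom_{27},\ \gom_{34},\ \gom_{37}\\
{[4;3,2],\ [7;2,1],\ [7;3,1]}&\gom_{43},\ \gom_{72},\ \gom_{73}\\ \hline
{[5;5,3,2]}&\gom_{55}\\
{[5;5,3]}&\gom_{55}\cap\{x_3y_5^2+x_4y_4^2=x_5(y_2y_5+y_3y_4)\}\\
{[5;5,2]}&\gom_{55}\cap\{(x_4y_4+x_5y_3)^2=(x_2x_5+x_3x_4)y_5^2\}\\ \hline
{[5;4,3]}&\gom_{54}\\
{[5;4,2]}&\gom_{54}\cap\{x_4y_4=x_5y_3\}\\
{[6;7,4]}&\gom_{67}\\
{[6;7,3]}&\gom_{67}\cap\{x_5y_7=x_6y_4\}\\
{[6;7,2]}&\gom_{67}\cap\{(x_4,x_5,x_6)\wedge(y_3,y_4,y_7)=0\}
\end{array}$$

\begin{proposition}\label{prop:F4}
There are $82$ orbits of $B$ in $\cA$. They are represented by the $63$ points $[i;j]$ with $(i,j)\neq(6,6)$, the $14$ points of the table, and the images under $\iota$ of its last five points.

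The orbit of a point of the table is dense in the corresponding variety. If $ij\neq0$ and $(\lambda_i,\mu_j)>0$, then $\overline{B[i;j]}$ is the union of the orbits $B[k;l]$ with $k\preceq i$ and $l\preceq j$ such that $kl=0$ or $(\lambda_k,\mu_l)>0$. Otherwise $\overline{B[i;j]}=\gom_{ij}$.
\end{proposition}

\begin{proof}
Let $C_{ij}\subset\gom_{ij}$ be defined by $x_i\neq0$ and $y_j\neq0$, omitting the condition for a zero index. These sets are $B$-stable and partition $\cA$. A point of $C_{ij}$ can be moved so that $x=e_{\lambda_i}$. For $0\neq k\prec j$, the difference $\gamma=\mu_k-\mu_j$ is a positive root. The element $u_\gamma(t)$ adds $ty_j$ to $y_k$, and changes no other $y_l$ unless $l\prec k$. It fixes $e_{\lambda_i}$ unless $k$ belongs to
$$D_{ij}=\{k:\ 0\neq k\prec j,\ (\lambda_i,\mu_k)<(\lambda_i,\mu_j)\},$$
where $D_{ij}=\varnothing$ if $ij=0$. So we may assume that $y$ is supported on $\{j\}\cup D_{ij}$. The nonempty sets are
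\begin{gather*}
D_{27}=\{4\},\qquad D_{34}=D_{37}=\{3\},\qquad D_{43}=\{2\},\qquad D_{72}=D_{73}=\{1\},\\
D_{54}=D_{55}=\{2,3\},\quad D_{67}=\{2,3,4\},\quad D_{45}=\{2,4\},\quad D_{76}=\{1,4,5\}.
\end{gather*}
In all these cases $(\lambda_i,\mu_j)>0$, and $(\lambda_i,\mu_k)=0$ for $k\in D_{ij}$. Using $\iota$, we may disregard $C_{45}$ and $C_{76}$.

For $(i,j)=(5,4)$ or $(6,7)$ and $l\prec k$ in $D_{ij}$, the root subgroup of $\mu_l-\mu_k$ fixes $[i;j]$. So in these two cases we can keep at most one nonzero coordinate in $D_{ij}$. In every case the remaining weights are linearly independent, and $T$ makes the coefficients equal to $1$. Hence the listed points meet all the orbits, and $C_{ij}=B[i;j]$ if $D_{ij}=\varnothing$.

If $(\lambda_i,\mu_j)>0$, then the pair $\lambda_i,\mu_j$ is conjugate under the Weyl group to the pair of highest weights $\lambda_1,\mu_1$. So $\overline{B[i;j]}$ is the cone over a Schubert variety in the closed $G$-orbit of $\mathbb P(\gog/\gog_s)\times\mathbb P(\gog_s)$. By Deodhar's criterion \cite[Theorem 2.6.1]{BB}, the Bruhat order on this orbit is detected by the two projections, on which it is given by $\preceq$. This yields the stated closure.

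The varieties of the table are irreducible: each is a linear space, a determinantal variety, or a hypersurface whose equation is linear in one variable with coprime coefficients. They are $T$-stable, and $B$-stable by \eqref{eq:F4}. So each of them is the closure of the orbit of a listed point in the corresponding $C_{ij}$. This point is not $[i;j]$, because $[i;j,k,\dots]$ degenerates under $T$ to $[i;k]\notin\overline{B[i;j]}$. For each $(i,j)$ the varieties are distinct, and they are as many as the listed points other than $[i;j]$. Hence all the listed orbits are distinct. Substituting the points in the equations gives the matching shown in the table.
\end{proof}

\subsection{Type $G_2$}

\begin{proposition}\label{prop:G2}
Let $G$ be of type $G_2$ and let $p\in\{2,3\}$. The closures of the $B$-orbits in an abelian ideal $\goa$ are the $B$-stable subspaces of $\goa$.
\end{proposition}

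\begin{proof}
Let $a$ and $b$ be the short and the long simple root. If $b\in\Psi$, then $3a+b\in\Psi$, and the two root vectors do not commute. So $b\notin\Psi$.

Let $p=3$. If $a\in\Psi$, then $a+b\in\Psi$, and again the root vectors do not commute. Hence $\goa\subset\langle e_{a+b},e_{2a+b}\rangle\oplus\langle e_{3a+b},e_{3a+2b}\rangle$. Both planes are $B$-stable. The group $U_a$ acts nontrivially on the first plane only, and $U_b$ on the second only. So every point is conjugate to a sum of at most one root vector from each plane. The nine resulting orbits have linear closures.

Let $p=2$. The vector $e_{2a+b}$ commutes neither with $e_a$ nor with $e_{a+b}$. So $\Psi$ lies in one of the chains
$$\{2a+b,\ 3a+b,\ 3a+2b\},\qquad\{a,\ a+b,\ 3a+b,\ 3a+2b\},$$
and both define abelian ideals. For $\beta<\beta'$ in the same chain, some root subgroup of $B$ acts by $e_\beta\mapsto e_\beta+t^ke_{\beta'}$ with $k\in\{1,2\}$. Hence two vectors are conjugate as soon as their supports have the same lowest root, and again the orbits have linear closures.

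Conversely, since there are finitely many orbits, every $B$-stable subspace contains a dense one.
\end{proof}

\subsection{Further developments}
Two questions remain open. First, the proof of Theorem \ref{main2} goes type by type, and we do not know a uniform formulation. Second, when \eqref{eq:p} fails for a commutative element of a general Kac--Moody group, Theorem \ref{main1} still describes the varieties $\cO_S$ and their closures, but we have not determined how they split into $H_w$-orbits.

\end{document}
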